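\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bO}{\mathbf O}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
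\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[BN-theory for Clifford index at least 2]{Higher rank BN-theory for curves of Clifford index at least 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any curve of genus $g\ge5$ and Clifford index at least $2$, we determine all non-empty Brill-Noether loci of slope less than $g-1-\sqrt{(g-1)(g-5)}$ and show that they are irreducible of the expected dimension. The optimal bound on the number of sections is an infinite staircase. We deduce a solution of the non-emptiness problem, in all ranks and degrees, for curves of genus $5$ and Clifford index $2$ and for bielliptic curves of every genus $g\ge5$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, $C$ is a smooth complex projective curve of genus $g$. The {\it Brill-Noether locus} $B(n,d,k)$ parametrises the stable bundles $E$ on $C$ of rank $n$ and degree $d$ with $h^0(E)\ge k$. The basic problem is to decide when it is non-empty, and then to find its components, dimension and singularities.

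For $n=1$ and $C$ general, the answers are classical. For arbitrary $n$, the non-empty loci are known when the slope $\mu=d/n$ is at most $2$ \cite{bgn,m1,m2}. Beyond slope $2$ there are many constructions (see the survey \cite{n}), almost complete results for hyperelliptic curves \cite{bmno}, and upper bounds such as those of \cite{m3,fl}. Lange and Newstead \cite{ln4,ln5,ln6} studied genera $4$, $5$ and $6$ in detail, and in each case there is a gap between their bounds and their examples. Mercat has asked for the optimal bounds, and Newstead has suggested that they may even be fractal \cite[Section 3]{n}.

We find these bounds for all curves with $\Cliff(C)\ge2$, that is, all curves of genus $g\ge5$ which are not hyperelliptic, trigonal or plane quintics, on an interval of slopes which for $g=5$ is everything. Define integers $b_l$ and $a_l$, for $l\in\ZZ$, by
\[
b_{-1}=b_0=0,\qquad b_{l+1}=(g-3)b_l-b_{l-1}+1,\qquad a_l=b_l+b_{l-1}.
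\]
Thus $a_0,a_1,a_2,a_3=0,\,1,\,g-1,\,(g-2)^2$. Consider the triples
\[
\ee_l=(a_l,\;2a_l+2a_{l-1}-2,\;a_l+a_{l-1}),\qquad \bb_l=(b_l,\;2a_l-1,\;a_l),
\]
and, for $i\ge1$, let $\mu_i=2+2(a_{i-1}-1)/a_i$ be the slope of $\ee_i$. The sequence $\mu_i$ begins $0,\,2,\,2+\frac2{g-2},\,2+\frac2{g-3}$ and increases to
\[
\mu_\infty=g-1-\sqrt{(g-1)(g-5)}.
\]

\begin{theorem}\label{main}
Suppose that $\Cliff(C)\ge2$ and $n,k\ge1$.
\begin{enumerate}
\item[(i)] If $\mu_i<d/n\le\mu_{i+1}$, then $B(n,d,k)\ne\emptyset$ if and only if either $(n,d,k)=\ee_{i+1}$, or
\begin{equation}\label{ineq}
(a_i+a_{i+1})\,k\;\le\; a_i\,d+(a_{i+1}-a_{i-1})\,n
\end{equation}
and $(n,d,k)$ is not of the form $m\bb_i$ with $m\ge2$.
\item[(ii)] Each non-empty locus in {\rm(i)} is irreducible of the expected dimension, and its singular set is $B(n,d,k+1)$.
\item[(iii)] If $E$ is semistable of degree $d$ and $\mu_\infty\le\mu(E)\le2g-2-\mu_\infty$, then $h^0(E)\le d/2$.
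\end{enumerate}
\end{theorem}

The case $i=1$ is the known range $\mu\le2$. Part (iii) improves the theorem of Mercat recalled in Proposition \ref{mercat}, and its interval cannot be enlarged, since $\ee_i$ has $k=\frac d2+1$. Together with Serre duality, the theorem decides the non-emptiness of every $B(n,d,k)$ with $2k>d$. For two classes of curves we can decide all the remaining cases. By Serre duality we may suppose that $0<d\le n(g-1)$.

\begin{theorem}\label{five}
Suppose that $g=5$, $\Cliff(C)=2$ and $n,k\ge1$.
\begin{enumerate}
\item[(i)] If $\frac{4(i-1)}i<\frac dn\le\frac{4i}{i+1}$ with $i\ge1$, then $B(n,d,k)\neq\emptyset$ if and only if either $(n,d,k)=((i+1)^2,\,4i(i+1),\,2i^2+2i+1)$, or
\[
(2i^2+2i+1)\,k\le i^2d+4in
\]
and $(n,d,k)$ is not of the form $m\big(\frac{i(i+1)}2,\,2i^2-1,\,i^2\big)$ with $m\ge2$.
\item[(ii)] $B(n,4n,k)\neq\emptyset$ if and only if either $k<2n$, or $k=2n$ and $n\le2$.
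\end{enumerate}
\end{theorem}

\begin{theorem}\label{biell}
Suppose that $C$ is bielliptic of genus $g\ge6$ and $n,k\ge1$. For $0<d/n<\mu_\infty$, the non-empty loci are those of Theorem \ref{main}. For $\mu_\infty<d/n\le g-1$, we have $B(n,d,k)\ne\emptyset$ if and only if either $2k<d$, or $2k=d$ and $\gcd(n,k)=1$.
\end{theorem}

Note that $\mu_\infty$ is irrational for $g\ge6$. Bielliptic curves appear to be the first curves of unbounded genus for which the list of non-empty loci is complete. We do not treat trigonal curves or plane quintics. For non-bielliptic curves of genus $g\ge6$, the range $\mu_\infty<\mu<2g-2-\mu_\infty$ remains open below the line $2k=d$ and on it.

Section \ref{back} collects the known results that we use. In Section \ref{poly}, we find a family of stability conditions on coherent systems which is preserved by the Serre functor, and we obtain from it stable bundles of types $\ee_i$ and $\bb_i$. These give the upper bounds of Section \ref{upper}. Existence and irreducibility are proved in Section \ref{exist}, and Theorems \ref{five} and \ref{biell} in Section \ref{special}. Section \ref{map} shows the BN-map for genus $5$.

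The stability conditions are those of Feyzbakhsh and Novik \cite{fn}, and the Serre functor was computed by Alexeev and Kuznetsov \cite{ak}. The use of rigid bundles to obtain bounds is modelled on the work of Dr\'ezet and Le Potier \cite{dlp} on $\mathbb P^2$. The vanishing of $\Ext^2$ and the wall-crossing follow ideas of Li and Zhao \cite{lz} in that setting, and our treatment of generic objects resembles the theory of general representations of quivers \cite{sc}. General coherent systems are followed across walls, in a different range and by different means, in \cite{fno}.

\section{Background and some known results}\label{back}

Write $K$ for the canonical bundle and $\widetilde B(n,d,k)$ for the locus of S-equivalence classes of semistable bundles whose graded bundle has at least $k$ sections. The expected dimension of $B(n,d,k)$ is
\[
\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).
\]
For $d<n(g-1)$ and $k\ge1$, every component has at least this dimension and $B(n,d,k+1)$ lies in the singular set. If $h^0(E)=k$ and the Petri map of $E$ is injective, then $B(n,d,k)$ is smooth of dimension $\beta(n,d,k)$ at $E$. We need also the fact that $B(m,m,m)=\emptyset$ for $m\ge2$ \cite{bgn}, and the following two results.

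\begin{prop}[{\cite[Theorem 2.1]{m3}}]\label{mercat}
Suppose that $\Cliff(C)\ge2$ and that $E$ is semistable of rank $n$, degree $d$ and slope $\mu$. If $1\le\mu\le2+\frac2{g-4}$, then $h^0(E)\le n+\frac{d-n}{g-2}$. If $2+\frac2{g-4}\le\mu\le2g-4-\frac2{g-4}$, then $h^0(E)\le\frac d2$.
\end{prop}

\begin{prop}[{\cite{ba}, \cite[Theorem 3.1]{m3}}]\label{ballico}
If $C$ is bielliptic and $0<2k<d$, then $B(n,d,k)\neq\emptyset$.
\end{prop}

A {\it system} $X=(E,V)$ consists of a coherent sheaf $E$, a finite-dimensional vector space $V$ and a map $\varphi:V\otimes\cO_C\ra E$. It is {\it complete} if $V=H^0(E)$. Systems form an abelian category $\cT$ of homological dimension $2$, and we put $\cD=D^b(\cT)$; see \cite[Section 2]{fn} for what follows. An object of $\cD$ is given by the same data, with $E$ and $V$ complexes. Its {\it class} is $v=(n,d,k)=(\rk E,\deg E,\dim V)$. There is an exact triangle
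\begin{equation}\label{tri}
\RHom(X,X')\ra\RHom(E,E')\oplus\RHom(V,V')\ra\RHom(V\otimes\cO_C,E'),
\end{equation}
so the Euler form is
\begin{equation}\label{euler}
\chi(v,v')=(1-g)nn'+nd'-n'd+k(k'-d'+(g-1)n').
\end{equation}
Put $\bO=(\cO_C,\CC)$ and $\bS=(0,\CC)$. For any sheaf $F$, \eqref{tri} gives
\begin{equation}\label{homs}
\begin{gathered}
\RHom(\bO,X)=V,\qquad\RHom(X,\bS)=V^*,\\
\RHom(\bS,X)=\cone(V\ra R\Gamma(E))[-1],\\
\RHom((F,0),X)=\RHom(F,E),\\
\RHom(X,(F,0))=\RHom(\cone\varphi,F).
\end{gathered}
\end{equation}

The category $\cD$ has a Serre functor \cite[Theorem 3.8]{ak}. We write it as $\Psi[2]$ and put $\Phi=\Psi^{-1}$, so that
\begin{equation}\label{serre}
\Ext^m(X,X')^*=\Hom(X',\Psi X[2-m]).
\end{equation}
These functors are built from cones and derived direct images, and can be applied to families. By \eqref{homs},
\begin{equation}\label{psi}
\Psi X=\big(\cone(\varphi)[-1]\otimes K,\;\RHom(X,\bO)^*[-2]\big).
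\end{equation}
In particular, for $p\in C$,
\begin{equation}\label{psi2}
\Psi\bO=\bS[-2],\qquad\Psi(\cO_C(p),\CC)=(\CC_p,0)[-1],
\end{equation}
and $\Psi(n,d,k)=(k-n,\;(2g-2)(k-n)-d,\;gk-d-(g-1)n)$.

We identify a point $x=(\xi,\eta)$ of the plane with the ray through $(1,\xi,\eta)$, and a subset of the plane with the corresponding cone in $\RR^3$. Let $U$ be the interior of the set of points $(\xi,\eta)$ such that $h^0(E)<\eta\rk E$ for all semistable bundles $E$ of slope $\xi$. Let $\cA(\xi)\subset\cD$ be the tilt of $\cT$ at slope $\xi$. It is generated under extensions by the systems with $E$ torsion, together with the following objects, where $E$ is a semistable bundle and $V\subset H^0(E)$: the systems $(E,V)$ with $\mu(E)>\xi$, and the shifts $(E,V)[1]$ with $\mu(E)\le\xi$. Put
\[
Z_x(n,d,k)=-k+\eta n+\sqrt{-1}\,(d-\xi n).
\]

\begin{prop}[{\cite[Theorem 3.3]{fn}}]\label{fnprop}
The pairs $\sigma_x=(\cA(\xi),Z_x)$, for $x\in U$, form a continuous family of Bridgeland stability conditions on $\cD$ with the support property.
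\end{prop}

Write $\cP_x(\phi)$ for the category of $\sigma_x$-semistable objects of phase $\phi$. It is abelian of finite length, and its simple objects are the stable ones. For a fixed object, stability is open and semistability is closed in $x$ (see \cite[Proposition 3.3]{bm}). The category $\cP_x(0)$ is generated by $\bS[-1]$ and the systems $(E,V)$ with $E$ semistable of slope $\xi$ and $V\subset H^0(E)$. Since $\Ext^1(\bS,(E,V))=H^0(E)/V$, we see that
\begin{equation}\label{vert}
\begin{gathered}
\text{the simple objects of $\cP_x(0)$ are $\bS[-1]$ and}\\
\text{the complete systems with $E$ stable of slope $\xi$.}
\end{gathered}
\end{equation}
The next lemma is a version of a standard fact about walls.

\begin{lem}\label{lines}
Let $\Omega\subset U$ be open and convex.
\begin{enumerate}
\item[(i)] Let $L\subset\RR^3$ be a $2$-dimensional subspace and $\theta$ a continuous function on $L\cap\Omega$ with $e^{\pi\sqrt{-1}\theta(x)}\in Z_x(L)$. Then $\cP_x(\theta(x))$ and $\cP_x(>\theta(x))$ are independent of $x\in L\cap\Omega$.
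\item[(ii)] If $X$ is $\sigma_x$-semistable for some $x\in\Omega$, its class is not in $\Omega$.
\item[(iii)] If the class of $X$ lies on the boundary of $\Omega$ and $X$ is $\sigma_x$-stable for one $x\in\Omega$, then it is $\sigma_x$-stable for all $x\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The statement is local. After a rotation, we have stability conditions $\sigma,\tau$ with slicings at distance $<\frac14$, whose functions $\im Z$ agree up to a positive factor, and we must show that their hearts are equal. Let $X$ be $\sigma$-semistable of phase $\phi\in(0,1]$. If $\phi\ge\frac12$, let $X'\ra X\ra X''$ be the triangle in which $X'$ is the part of $\tau$-phase $>1$. The $\tau$-phases of $X'$ lie in $(1,\frac54)$. Its $\sigma$-phases lie in $(\frac34,1]$, since it is an extension of $X$ by $X''[-1]$. The sign of $\im Z(X')$ now forces $X'=0$. If $\phi<\frac12$, the part of $\tau$-phase $\le0$ vanishes in the same way. So one heart contains the other, and they are equal.

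(ii): If the class $v$ spans a point $y\in\Omega$, then $X$ is $\sigma_y$-semistable by (i). This is impossible, since $Z_y(v)=0$.

(iii): The set where $X$ is stable is open. Let $x\in\Omega$ be in its closure. By (ii), each Jordan-H\"older factor of $X$ at $x$ has class $\alpha v-\alpha'x$ with $\alpha>0$ and $\alpha'\ge0$. These classes add up to $v$, so they are all proportional to $v$. The factors therefore stay stable of equal phase near $x$, and so there is only one of them.
\end{proof}

\section{Curves of Clifford index at least 2}\label{poly}

From now on, $\Cliff(C)\ge2$. For $v=(n,d,k)\in\RR^3$, let $c(v)=2k-d$ and let $n_l(v)$ be the rank of $\Phi^lv$. The formula for $\Psi$ shows that $c$ is invariant, that $k=n_0+n_{-1}$, and that
\begin{equation}\label{rec}
n_{l+1}-2n_l+n_{l-1}=(g-5)n_l+c.
\end{equation}
Hence $\det\Phi=1$, $\Phi\bb_l=\bb_{l+1}$, $n_l(\bb_i)=b_{i+l}$ and $\ee_l=\bb_{l-1}+\bb_l$. Note that $b_{-1-l}=b_l$, that $b_l$ is strictly increasing for $l\ge0$, and that
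\[
\ee_0=(0,0,1),\quad\bb_0=(0,-1,0),\quad\ee_1=(1,0,1),\quad\bb_1=(1,1,1).
\]
Serre duality on $C$ gives the involution $\iota(n,d,k)=(n,(2g-2)n-d,k-d+(g-1)n)$. It preserves $U$ and $c$, and $n_l\circ\iota=n_{-l}$.

We work in the convex cone
\[
\Pi=\{v\in\RR^3\;|\;c(v)>0\text{ and }n_l(v)>0\text{ for all }l\in\ZZ\},
\]
which is preserved by $\Phi$ and $\iota$. On $\Pi$, the differences $\delta_l=n_{l+1}-n_l$ increase at each step by at least $c$. It follows that $\Pi$ is locally defined by finitely many of its inequalities, so it is open. It also contains $(\xi,\eta)$ for any $\xi$ and $\eta\gg0$.

Let $\gamma:\RR\ra\RR^3$ be the piecewise linear path with $\gamma(l+\frac12)=\bb_l$. Then $\gamma(l)=\frac12\ee_l$ and $\Phi\gamma(t)=\gamma(t+1)$. We have $n_{-l}(\gamma(t))\ge0$, with equality exactly when $|t-l|\le\frac12$. So $\gamma$ is an injective path in the boundary of $\Pi$. We call a pair $s<t$ a {\it chord} if some element of $\ZZ+\frac12$ lies strictly between $s$ and $t$. The open segment from $\gamma(s)$ to $\gamma(t)$ then lies in $\Pi$, and we refer to it also as the chord $(s,t)$.

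For $x\in\Pi$, the determinant of $(x,\bb_{l-1},\bb_l)$ is a fixed non-zero multiple of $n_{-l}(x)$. So $Z_x(\gamma(t))$ turns monotonically about $0$. By convexity it never returns to the same ray. Since $Z_x(\ee_0)=-1$ and $Z_x(\bb_0)=-\sqrt{-1}$, there is a continuous, strictly increasing function $\theta_x$ with
\[
Z_x(\gamma(t))\in\RR_{>0}\,e^{\pi\sqrt{-1}\theta_x(t)},\qquad\theta_x(0)=-1,\qquad\theta_x(\tfrac12)=-\tfrac12.
\]
If $x$ is on the chord $(s,t)$, then $\theta_x(t)=\theta_x(s)+1$. Two chords with $s<s'<t<t'$ meet at a point of $\Pi$.

For $t>\frac12$, the chord $(0,t)$ is the vertical ray above $\gamma(t)$, and $\theta_x(t)=0$ along it. The slope of $\gamma(t)$ is therefore injective in $t$, hence increasing. Let $\rho\ge1$ satisfy $\rho+\rho^{-1}=g-3$. Then $a_i=i^2$ for $g=5$, and $a_i=(\rho^i+\rho^{-i}-2)/(g-5)$ for $g\ge6$. So $\mu_i$ increases to $2+2/\rho=\mu_\infty$, and
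\begin{equation}\label{limit}
\ee_{\pm i}/a_i\ra q_\pm,\qquad q_+=(1,\mu_\infty,\tfrac12\mu_\infty),\qquad q_-=\iota q_+.
\end{equation}

The following proposition is the basis of everything else.

\begin{prop}\label{key}
We have $\Pi\subset U$. For each $x\in\Pi$, there is an increasing bijection $h:\RR\ra\RR$, commuting with $\phi\mapsto\phi+1$, such that
\[
\Psi\cP_x(\phi)=\cP_{\Psi x}(h(\phi)),\qquad h(\theta_x(t))=\theta_{\Psi x}(t-1).
\]
Moreover, $\bO$ and $(\cO_C(p),\CC)$ are $\sigma_x$-stable of phases $\theta_x(1)$ and $\theta_x(\frac32)$.
\end{prop}

\begin{proof}
The cone $\Pi$ is the union of the open convex cones
\[
\Omega_m=\{x\in\Pi\;|\;\delta_{-m-2}(x)<0<\delta_{m+1}(x)\},\qquad m\ge0,
\]
which are preserved by $\iota$. At a point $(\xi,\eta)\in\Omega_0$, the inequalities $n_{-1}>0$, $c>0$ and $\delta_{-2}<0$ read
\[
\eta>1,\qquad\eta>\frac\xi2,\qquad\eta>1+\frac{\xi-1}{g-2}.
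\]
A semistable bundle $E$ of slope $<1$ has $h^0(E(-p))=0$, so $h^0(E)\le\rk E$. Together with Proposition \ref{mercat} and Serre duality, this gives $\Omega_0\subset U$.

Suppose that $\Omega_m\subset U$. We will prove the assertions for $x\in\Omega_m$, and show that $\Psi\Omega_m\subset U$. This is enough, because
\[
\Psi\Omega_m=\{\delta_{-m-1}<0<\delta_{m+2}\},\qquad\iota\Psi\Omega_m=\{\delta_{-m-3}<0<\delta_m\},
\]
and these two subsets of $\Pi$ cover $\Omega_{m+1}$.

The classes $\ee_1$ and $\bb_1$ lie on the boundary of $\Omega_m$, and the vertical rays above them lie in $\Omega_m$. By \eqref{vert} and Lemma \ref{lines}(iii), $\bO$ and $(\cO_C(p),\CC)$ are stable throughout $\Omega_m$. Their phases are as stated, by continuity.

Let $x\in\Omega_m$ and $x'=\Psi x=(\xi',\eta')$. The maps $Z_x\circ\Phi$ and $Z_{x'}$ have the same kernel, so they differ by a linear automorphism of $\RR^2$. This sends $Z_x(\gamma(t))$ to $Z_{x'}(\gamma(t-1))$, and therefore preserves orientation. Let $h$ be its lift to phases with $h(\theta_x(t))=\theta_{x'}(t-1)$. Let $\tau_{x'}$ be the stability condition with central charge $Z_{x'}$ whose semistable objects of phase $h(\phi)$ are those of $\Psi\cP_x(\phi)$. It depends continuously on $x'$. By \eqref{psi2}, its heart $\cA$ contains $\bS$ and all $(\CC_p,0)$. We show that $x'\in U$ and $\cA=\cA(\xi')$, in the manner of \cite[Theorem 1.1]{fn}.

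Let $X=(E,V)\in\cA$. There are no Ext groups of negative degree between $X$ and $\bS$ or $(\CC_p,0)$, in either direction. We apply \eqref{homs}. The maps from $X$ show that $V$ and $\cone\varphi$, and hence $E$, have no cohomology in degrees $>0$. The maps from $(\CC_p,0)$ show that $E$ has none in degrees $<-1$, and the maps from $\bS$ then show the same for $V$. So $\cA$ is the tilt of $\cT$ at the torsion pair $(\cA\cap\cT,\cA[-1]\cap\cT)$; see \cite[Lemma 1.1.2]{po}.

Now let $E$ be a semistable bundle and $V\subset H^0(E)$. Let $0\ra X_1\ra X\ra X_2\ra0$ be the decomposition of $X=(E,V)$ for this torsion pair, so that $\im Z_{x'}(X_1)\ge0\ge\im Z_{x'}(X_2)$. If $\mu(E)<\xi'$, then $X_1=0$ and $X[1]\in\cA$. If $\mu(E)>\xi'$, then $X_2$ is a sum of copies of $\bS\in\cA$, so $X_2=0$ and $X\in\cA$. If $\mu(E)=\xi'$, we move $x'$ to either side within the open set $\Psi\Omega_m$. By continuity, the $\tau_{x'}$-phases of $X$ lie in both $[0,1]$ and $[-1,0]$. So $X$ is semistable of phase $0$, whence $X[1]\in\cA$ and $\dim V<\eta'\rk E$. This inequality shows that $\Psi\Omega_m\subset U$. Finally, a system with $E$ torsion is an iterated extension of objects $\bS$ and $(\CC_p,0)$. So $\cA$ contains the generators of $\cA(\xi')$, and the two hearts are equal.
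\end{proof}

For $l\in\ZZ$, put $\bE_l=\Phi^{l-1}\bO$ and $\bB_{l,p}=\Phi^{l-1}(\cO_C(p),\CC)$. These objects have classes $\ee_l$ and $\bb_l$. Moreover $\RHom(\bE_l,\bE_l)=\CC$ and $\bE_0=\bS[-2]$.

\begin{cor}\label{rigid}
For every $x\in\Pi$, the objects $\bE_l$ and $\bB_{l,p}$ are $\sigma_x$-stable of phases $\theta_x(l)$ and $\theta_x(l+\frac12)$. For $i\ge1$, $\bE_i$ and $\bB_{i,p}$ are the complete systems of stable bundles $E_i$ and $B_{i,p}$.
\end{cor}

\begin{proof}
The first assertion follows from the proposition. For the second, take $x$ vertically above $\ee_i$ or $\bb_i$ and use \eqref{vert}.
\end{proof}

By \eqref{psi}, $E_{i+1}$ is the dual span of $K\otimes E_i^*$, and similarly for $B_{i+1,p}$. Thus $E_2$ and $B_{2,p}$ are the dual spans of $K$ and $K(-p)$, which are the extremal bundles of \cite{ln4,ln5}.

\section{Upper bounds}\label{upper}

For $l\in\ZZ$, define
\[
w_l(v)=-\chi(v,\ee_l)=-\chi(\ee_{l+1},v)=a_ld+(a_{l+1}-a_{l-1})n-(a_l+a_{l+1})k.
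\]
Thus \eqref{ineq} says that $w_i(v)\ge0$. We have $w_0(v)=-k$ and $w_l(v)=w_0(\Psi^lv)=-n_{-l}-n_{-l-1}$. From \eqref{euler} and the invariance of $\chi$,
\begin{equation}\label{quad}
\chi(v,v)=w_l(v)\,w_{l-1}(v)-(g-1)\,n_{-l}(v)^2\qquad\text{for all }l.
\end{equation}

\begin{prop}\label{bound}
Let $E$ be a stable bundle with $\mu_i<\mu(E)\le\mu_{i+1}$, and let $v$ be the class of $X=(E,H^0(E))$. Then $w_i(v)\ge0$ or $E\simeq E_{i+1}$.
\end{prop}

\begin{proof}
If $E\not\simeq E_{i+1}$, stability gives $\Hom(\bE_{i+1},X)=0$, and also
\[
\Ext^2(\bE_{i+1},X)=\Hom(X,\bE_i)^*=0.
\]
So $w_i(v)=\dim\Ext^1(\bE_{i+1},X)$.
\end{proof}

\begin{prop}\label{middle}
If $E$ is semistable and $\mu_\infty\le\mu(E)\le2g-2-\mu_\infty$, then $h^0(E)\le\frac12\deg E$.
\end{prop}

\begin{proof}
Suppose that $\eta>\frac12\mu(E)$. Then $(1,\mu(E),\eta)$ is a convex combination of $q_+$ and $q_-$ plus a positive multiple of $\ee_0$. Since $c(q_\pm)=0$ and $n_l(q_\pm)=\rho^{\pm l}$, it lies in $\Pi$, and hence in $U$.
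\end{proof}

\begin{prop}\label{extremal}
For $i\ge1$, we have $B(\ee_{i+1})=\{E_{i+1}\}$ and $B(\bb_i)=\{B_{i,p}\;|\;p\in C\}$, while $B(m\bb_i)=\emptyset$ for $m\ge2$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{bound}, since $w_i(\ee_{i+1})=-1$. Suppose that $E\in B(m\bb_i)$. Since $w_i(\bb_i)=0$, the same proposition shows that $X=(E,H^0(E))$ has class $m\bb_i$. By \eqref{vert} and Lemma \ref{lines}(iii), $X$ is stable of phase $\theta_x(i+\frac12)$ throughout $\Pi$. So $\Psi^{i-1}X$ is stable of phase $\theta_x(\frac32)$ and class $(m,m,m)$. By \eqref{vert}, it is the complete system of a bundle in $B(m,m,m)$. Hence $m=1$ and this bundle is $\cO_C(p)$ for some $p$.
\end{proof}

For a chord $(s,t)$, put $\cP(s,t)=\cP_x(\theta_x(t))$, where $x$ is any point of the chord. This is well defined by Lemma \ref{lines}(i), and $\Psi\cP(s,t)=\cP(s-1,t-1)$ by Proposition \ref{key}.

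\begin{lem}\label{ext2}
If $X,X'\in\cP(s,t)$, then $\Ext^m(X,X')=0$ for $m\ne0,1$.
\end{lem}

\begin{proof}
The case $m<0$ is clear. For small $\epsilon>0$, the chord $(s',t')=(s-1+\epsilon,t-\epsilon)$ meets $(s,t)$ at a point $x$ and $(s-1,t-1)$ at a point $y$. By Lemma \ref{lines}(i),
\[
X'\in\cP_x(>\theta_x(t'))=\cP_y(>\theta_y(t')).
\]
On the other hand, $\Psi X$ has $\sigma_y$-phase $\theta_y(t-1)<\theta_y(t')$. So $\Hom(X',\Psi X[2-m])=0$ for $m\ge2$, and \eqref{serre} applies.
\end{proof}

\begin{cor}\label{petri}
The Petri map of every semistable bundle $E$ with $0<\mu(E)<\mu_\infty$ is injective.
\end{cor}

\begin{proof}
The system $X=(E,H^0(E))$ lies in $\cP(0,t)$ for some $t$. By \eqref{tri}, $\Ext^2(X,X)$ is dual to the kernel of the Petri map.
\end{proof}

\section{Existence results}\label{exist}

We shall write down an object whose transform by a power of $\Phi$ has the required class, and show that it stays stable as we move through $\Pi$. We begin with the categories $\cP(s,t)$ that it meets on the way. Call a simple object of $\cP(s,t)$ {\it exceptional} if it is $\bE_t$ with $t\in\ZZ$ or $\bE_s[1]$ with $s\in\ZZ$, and {\it ordinary} otherwise.

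\begin{lem}\label{num}
Let $(s,t)$ be a chord such that $[s,t]$ contains an integer, and let $L$ be the span of $\gamma(s)$ and $\gamma(t)$. Then $\chi|_L$ is non-degenerate. If $u,u'$ are classes of ordinary simple objects of $\cP(s,t)$, then $\chi(u,u')\le0$, with equality only if $u$ and $u'$ are proportional and $\chi(u,u)=0$.
\end{lem}

\begin{proof}
Let $X$ be ordinary of class $u$, and choose $l\in\ZZ$ with $l\le t<l+1$. Comparing phases and using \eqref{serre}, we find that $\Ext^m(\bE_{l+1},X)=0$ for $m\neq1$. So $w_l(u)\ge0$. The same argument for $X[-1]$, which has phase $\theta_x(s)$, gives $w_{l'}(u)\le0$ for some $l'$. If $\chi(u,u)$ were positive, \eqref{quad} would show that all the $w_l(u)$ are non-zero and have the same sign. Hence $\chi(u,u)\le0$.

Next we show that $\det(\chi|_L)<0$. By hypothesis, two consecutive classes $\ee_l$ do not lie strictly on the same side of $L$. Applying a power of $\Phi$, we can take them to be $\ee_0$ and $\ee_1$. If $\ee_0\in L$, then $L$ has a basis $\ee_0$, $(1,\xi,0)$, in which the determinant is $1-g$. Otherwise $L$ has equation $k=\alpha d+\alpha'n$ with $\alpha'\ge1$, and $(\alpha,\alpha')\ne(0,1)$ because $L$ meets $\Pi$. In the basis $(1,0,\alpha')$, $(0,1,\alpha)$, the determinant is $1-\alpha'-(g-1)\alpha^2<0$.

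It follows that the quadratic form $\chi(u,u)$ is indefinite on $L$. Let $x$ be on the chord. Since $\chi(\bb_i,\bb_l)=b_{l-i}$ is non-negative, and positive for $l>i$, we have $\chi(x,x)>0$. The classes of objects of $\cP(s,t)$ lie in a half-plane of $L$ bounded by $\RR x$. In this half-plane, the vectors with $\chi(u,u)\le0$ form a sector spanned by two isotropic vectors $u_1,u_2$. The numbers $\chi(u_1,u_2)$ and $\chi(u_2,u_1)$ have negative sum, and their product is positive because the determinant is negative. So both are negative, and the result follows.
\end{proof}

Call $X\in\cD$ {\it generic} if every element of $\Ext^1(X,X)$ is the value at $X$ of a natural transformation $\mathrm{id}\ra[1]$ of $\cD$. This property is preserved by $\Phi$, $\Psi$ and shifts.

\begin{lem}\label{gen}
{\rm(i)} Consider a bounded complex of flat families of systems over a smooth irreducible variety $S$. If the Kodaira-Spencer map is surjective at the general point, then the very general member is generic.

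{\rm(ii)} Let $X\in\cP(s,t)$ be generic. If $0\ra X'\ra X\ra X''\ra0$ is exact in $\cP(s,t)$, then $\Ext^1(X',X'')=0$. If $R\in\cP(s,t)$ is exceptional, then each of $\RHom(R,X)$ and $\RHom(X,R)$ is concentrated in a single degree.
\end{lem}

\begin{proof}
(i): Choose a countable algebraically closed subfield $k_0\subset\CC$ over which $C$, $S$ and the family are defined, and a complex point of $S$ lying over the generic point of the $k_0$-model. A tangent vector at this point is a $k_0$-derivation $k_0(S)\ra\CC$. It extends to a $k_0$-derivation $\partial$ of $\CC$. Base change along the homomorphism $\CC\ra\CC[\epsilon]$, $a\mapsto a+\partial(a)\epsilon$, assigns to every system $X$ an exact sequence $0\ra X\ra X_\partial\ra X\ra0$, functorially in $X$. The same holds for complexes, so the connecting maps define a natural transformation $\mathrm{id}\ra[1]$. Its value on the chosen member is the Kodaira-Spencer class of the tangent vector.

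(ii): By Lemma \ref{ext2}, the map $\Ext^1(X,X)\ra\Ext^1(X',X'')$ is surjective. It is also zero, since for any natural transformation $\kappa$ the composite of $X'\ra X$ with $\kappa_X$ factors through $X'[1]\ra X[1]$. Similarly, a non-zero map $R\ra X$ is injective, and so induces a surjection $\Ext^1(X,X)\ra\Ext^1(R,X)$. This is zero because $\kappa_R=0$. The argument for maps $X\ra R$ is dual.
\end{proof}

Now fix a class $v=(n,d,k)$ such that
\begin{equation}\label{hyp}
n,k\ge1,\qquad\mu_i<\frac dn\le\mu_{i+1},\qquad w_i(v)\ge0,\qquad v\notin\ZZ\bb_i.
\end{equation}
Let $t_0\in(i,i+1]$ be such that $\gamma(t_0)$ has slope $d/n$.

\begin{lem}\label{signs}
There is an integer $j$ with $1\le j\le i$ such that $w_l(v)<0$ for $-1\le l<j$ and $w_l(v)\ge0$ for $j\le l\le t_0$. Moreover $\chi(v,v)<0$.
\end{lem}

\begin{proof}
We have $w_0=-k<0$ and $w_{-1}=-(k-d+(g-1)n)<0$. If $t_0=i+1$, write $v=\frac n{a_{i+1}}\ee_{i+1}-y\ee_0$. Then
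\begin{equation}\label{spike}
w_i=y(a_i+a_{i+1})-\frac n{a_{i+1}},\qquad w_{i+1}=y(a_{i+1}+a_{i+2})-\frac n{a_{i+1}},
\end{equation}
so $w_i\ge0$ implies $w_{i+1}\ge0$. It remains to exclude a pattern of signs $<0$, $\ge0$, $<0$, $\ge0$ among the $w_l$. By \eqref{rec},
\[
w_{l+1}-2w_l+w_{l-1}=(g-5)w_l-2c(v).
\]
Such a pattern would give a non-negative local maximum with negative second difference, forcing $c(v)>0$. It would also give a negative local minimum, forcing $c(v)\le0$. So $j$ exists.

By \eqref{quad} with $l=j$, we have $\chi(v,v)\le0$, with equality only if $w_j=n_{-j}=0$. In that case $v$ is a multiple of $\bb_j$, and its slope gives $j=i$, contrary to \eqref{hyp}.
\end{proof}

The vectors $\ee_0,\ee_j,v$ are a basis of $\RR^3$. Consider the convex set
\[
\Delta=\Pi\cap\{z_0\ee_0+z_1\ee_j+z_2v\;|\;z_0>0,\ z_1\ge0,\ z_2\in\RR\}.
\]
It contains the chords $(0,j)$ and $(0,t_0)$.

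\begin{prop}\label{cross}
If a generic object $X$ of class $v$ is $\sigma_x$-semistable for one $x\in\Delta$, then it is $\sigma_x$-stable for all $x\in\Delta$.
\end{prop}

\begin{proof}
Since $\Delta$ is connected, it is enough to show that semistability at $x\in\Delta$ implies stability at $x$. By Lemma \ref{lines}(ii), $v\notin\Pi$. The span $L$ of $x$ and $v$ contains $z=z_0\ee_0+z_1\ee_j$. If $z_1=0$, then $L\cap\Pi$ is the chord $(0,t_0)$. If $z_1>0$, then $z$ is a point of $\Pi$ of slope $\mu_j$, and the segment from $z$ to $v$ leaves $\Pi$ at $\gamma(t)$ for some $t\in(j,t_0]$. In this case $L$ separates $\ee_0$ from $\ee_j$, so it contains $\gamma(s)$ for some $s\in(0,j)$. Thus, after an even shift,
\[
X\in\cP(s,t)\qquad\text{with}\qquad0\le s<j<t\le t_0.
\]
By Lemma \ref{signs}, every exceptional object $R$ of $\cP(s,t)$ satisfies
\begin{equation}\label{exc}
\chi(R,X)\le0,\qquad\chi(X,R)\le0.
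\end{equation}
Indeed, these numbers are $-w_{t-1}(v)$ and $-w_t(v)$ for $R=\bE_t$, and $w_{s-1}(v)$ and $w_s(v)$ for $R=\bE_s[1]$.

Suppose that $X$ is not simple. Let $X'$ be a simple subobject, of class $u$, and put $X''=X/X'$. By Lemmas \ref{ext2} and \ref{gen}(ii), $\chi(X',X'')\ge0$. If $X'$ were exceptional, \eqref{exc} would give $\chi(X',X'')=\chi(X',X)-1<0$. So $X'$ is ordinary. Then $\chi(X',R)\le0$ for every simple object $R$, by Lemma \ref{num} if $R$ is ordinary and because $\Hom(X',R)=0$ if $R$ is exceptional. Hence $\chi(X',R)=0$ for every Jordan-H\"older factor $R$ of $X''$. By Lemma \ref{num}, the ordinary factors have isotropic classes proportional to $u$.

If $X''$ has no exceptional factor, then $\chi(v,v)=0$, contradicting Lemma \ref{signs}. If just one exceptional object $R$ occurs, with multiplicity $m>0$, then $\chi(X,R)=m$, contradicting \eqref{exc}. If both $\bE_t$ and $\bE_s[1]$ occur, then $\chi(u,\cdot)$ vanishes on $L$, contradicting Lemma \ref{num}. So $X$ is simple.
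\end{proof}

We now construct an object to which this applies. Write $-\Psi^jv=(r,e,w)$. Then
\begin{equation}\label{nonspecial}
w=w_j(v)\ge0,\qquad e-(g-1)r-w=-w_{j-1}(v)>0.
\end{equation}
The map $\Psi^j$ takes the chord $(0,j)$ to the chord $(-j,0)$. This is the vertical ray above $\ee_{-j}=\iota\ee_j$, at $\xi_0=2g-2-\mu_j$. Evaluating the determinant of $(\ee_0,\ee_j,v)$ before and after applying $\Psi^j$, we obtain
\[
I:=e-\xi_0r=d-\mu_jn>0.
\]
Choose an object $F$ of $D^b(C)$ of rank $r$ and degree $e$ as follows:
\begin{itemize}
\item if $r>0$, $F$ is a general stable bundle;
\item if $r<0$, $F=G[1]$ with $G$ a general stable bundle;
\item if $r=0$, $F=\cO_D$ with $D$ a general effective divisor of degree $e$.
\end{itemize}
A general stable bundle has $h^0=0$ or $h^1=0$. So, by \eqref{nonspecial}, $R\Gamma(F)$ is a vector space $H^0(F)$ in degree $0$, of dimension greater than $w$. Let $W\subset H^0(F)$ be a general subspace of dimension $w$, and put $Y=(F,W)$. This is an extension of $W\otimes\bS$ by $(F,0)$, and lies in $\cA(\xi_0)$.

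\begin{lem}\label{large}
The object $Y$ is $\sigma_{(\xi_0,\eta)}$-stable for $\eta\gg0$. For very general choices of $F$ and $W$, it is generic.
\end{lem}

\begin{proof}
Let $Y'$ be a proper non-zero subobject in $\cA(\xi_0)$, with class $(n',d',k')$ and underlying complex $F'$. Put $I'=d'-\xi_0n'\in[0,I]$. We must show that
\begin{equation}\label{want}
k'I-wI'<\eta\,(n'I-rI')
\end{equation}
for $\eta$ large, independently of $Y'$. The complex $F'$ is a subobject of $F$ in the tilt of $\mathrm{Coh}(C)$ at slope $\xi_0$. It is non-zero because $\Hom(\bS,Y)=0$. If $F'=F$, then $k'<w$ and \eqref{want} holds.

Suppose next that $r=n'=0$ and $F'\ne F$. Then $Y'$ is a subsystem with $0<d'<e$. We have $0<w<e$, since $\chi(v,v)<0$. As $W$ is general, $k'\le\max(0,w-e+d')<wd'/e$, which is \eqref{want}.

In all other cases $n'I-rI'>0$, by the stability of $F$ if $r\neq0$ and because $n'>0$ if $r=0$. This number lies in $a_j^{-1}\ZZ$, so
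\[
n'I-rI'\ge\max\big(a_j^{-1},\,(n'-|r|)I\big).
\]
The bundle $\cH^{-1}(F/F')$ has rank at most $n'+|r|$, and its Harder-Narasimhan slopes are at most $\xi_0$. Its sections contain the space of the system $\cH^{-1}(Y/Y')$. Hence
\[
k'\le w+h^0(\cH^{-1}(F/F'))\le w+(\xi_0+1)(n'+|r|).
\]
These two estimates give \eqref{want} uniformly.

By \eqref{tri}, there is an exact sequence $\Hom(W,H^0(F))\ra\Ext^1(Y,Y)\ra\Ext^1(F,F)$. So the Grassmann bundle of subspaces $W$ over a versal family of $F$ has surjective Kodaira-Spencer map, and Lemma \ref{gen}(i) applies. (When $r<0$, $W$ determines an extension $0\ra G\ra H\ra W\otimes\cO_C\ra0$, and $Y$ is the complex of systems $(H,0)\ra W\otimes\bO$.)
\end{proof}

\begin{prop}\label{existence}
Under the hypotheses \eqref{hyp}, $B(n,d,k)$ is non-empty and irreducible.
\end{prop}

\begin{proof}
Take $Y$ generic as in Lemma \ref{large}. Then $\Phi^jY[-1]$ is generic of class $v$, and is stable at a point of the chord $(0,j)$. By Proposition \ref{cross}, it is stable along the chord $(0,t_0)$. By \eqref{vert}, it is, up to an even shift, the complete system of a bundle in $B(n,d,k)$.

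For irreducibility we reverse the construction. By Corollary \ref{petri}, the locus where $h^0=k'$ is empty or smooth of dimension $\beta(n,d,k')$, and this number decreases with $k'$. So a very general point $E$ of any component of $B(n,d,k)$ has $h^0(E)=k$. The tangent space there is $\Ext^1(X,X)$, where $X=(E,H^0(E))$. Hence $X$ is generic, and it is stable throughout $\Delta$ by Proposition \ref{cross}. Therefore $Y=\Psi^jX[1]$ lies in $\cA(\xi_0)$ and is $\sigma_{(\xi_0,\eta)}$-stable for all large $\eta$. Write $Y=(F,W)$. We claim that
\begin{itemize}
\item[(a)] $F$ is a bundle if $r>0$, a torsion sheaf if $r=0$, and $G[1]$ for a bundle $G$ if $r<0$;
\item[(b)] $W$ and $R\Gamma(F)$ are concentrated in degree $0$, and $W\subset H^0(F)$.
\end{itemize}

As $\eta\ra\infty$, the phase of $Y$ tends to $0$ if $r>0$, is constant and less than $1$ if $r=0$, and tends to $1$ if $r<0$. If $r\ge0$, the subobject $\cH^{-1}(Y)[1]$ must vanish, since otherwise its phase would tend to $1$. Also $\bS$ is not a subobject, and if $r>0$ neither is $(\CC_p,0)$. If $r<0$, the quotient $\cH^0(Y)$ is zero or has phase tending to $1$, so it is a sum of copies of $\bS$. This proves (a), and also (b) when $r=0$.

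If $r\ne0$, the span of $v$ and $\ee_j$ meets $\Pi$, since $\Psi^j$ takes it to a vertical line. The intersection is in the closure of $\Delta$. It is a limit of the chords in the proof of Proposition \ref{cross}, so it is a chord $(s,t)$ with $s=j$ or $t=j$, and $X\in\cP(s,t)$. Apply Lemma \ref{gen}(ii) to $\bE_j[1]$ or $\bE_j$. We find that $\RHom(\bE_j,X)$ is concentrated in one of the degrees $-1,0,1$, and $\RHom(X,\bE_j)$ in one of the degrees $0,1,2$. Their Euler characteristics are $-w_{j-1}(v)>0$ and $-w_j(v)\le0$, so the degrees are $0$ and $1$ respectively. Since $\Psi^j\bE_j=\bS[-2]$, \eqref{homs} identifies these complexes with $\cone(W\ra R\Gamma(F))$ and $W^*[-1]$. This proves (b).

Any two bundles of the same rank and degree belong to an irreducible family, and so do any two torsion sheaves of the same length. Passing to an open subset and then to a Grassmann bundle, we see that any two objects of class $(r,e,w)$ satisfying (a) and (b) belong to an irreducible family. Apply $\Phi^j[-1]$ to such a family. The members which are systems $(E,V)$ with $E$ stable and $V\subset H^0(E)$ form an open subset. So very general points of any two components of $B(n,d,k)$ lie in a common irreducible subset, and there is only one component.
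\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The form $w_i$ increases by $a_i+a_{i+1}$ when $k$ decreases by $1$, and $w_i(\ee_{i+1})=-1$. So (i) and the irreducibility in (ii) follow from Propositions \ref{bound}, \ref{extremal} and \ref{existence}. The rest of (ii) follows from Corollary \ref{petri}, and (iii) is Proposition \ref{middle}.
\end{proof}

\begin{cor}\label{semi}
Suppose that $n,k\ge1$. If $\mu_i<d/n<\mu_{i+1}$, then $\widetilde B(n,d,k)\neq\emptyset$ if and only if \eqref{ineq} holds. If $d/n=\mu_{i+1}$, then $\widetilde B(n,d,k)\ne\emptyset$ if and only if $k/n\le1+a_i/a_{i+1}$.
\end{cor}

\begin{proof}
For necessity, apply Proposition \ref{bound} and \eqref{spike} to the Jordan-H\"older factors. In the first case, sufficiency follows from the theorem and the existence of $B_{i,p}^{\oplus m}$. In the second, \eqref{spike} gives $w_i(v)\ge-m$, where $m=\lfloor n/a_{i+1}\rfloor$. Then $w_i(v-m\ee_{i+1})\ge0$, and we take the direct sum of $E_{i+1}^{\oplus m}$ with a bundle given by the theorem, or with any stable bundle of the right rank and degree if no more sections are needed.
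\end{proof}

\section{Curves of genus 5 and bielliptic curves}\label{special}

For $g=5$, we have $a_i=i^2$ and $b_i=\frac12i(i+1)$, so Theorem \ref{five}(i) is a special case of Theorem \ref{main}. At the limiting slope $4$, Proposition \ref{middle} gives $k\le2n$. The next two propositions complete the proof of Theorem \ref{five}. Recall that $C$ is a complete intersection of three quadrics $Q_1,Q_2,Q_3$ in $\mathbb P^4$. In particular, it avoids the singular locus of every quadric containing it.

\begin{prop}
If $g=5$, then $B(n,4n,2n)\ne\emptyset$ if and only if $n\le2$.
\end{prop}

\begin{proof}
For $n=1$ we have the pencils of degree $4$. For $n=2$, choose a smooth quadric containing $C$, and restrict to $C$ its dual spinor bundle. This has rank $2$, determinant $\cO(1)$ and a $4$-dimensional space of sections, each non-zero section vanishing on a line. A line meets $C$ in a scheme of length at most $2$. If the restriction had a line subbundle of degree $\ge4$, the quotient would have $h^0\le2$, and one of these sections would vanish on a divisor of degree $\ge4$. So the restriction is stable.

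For the converse we use the operators of Eisenbud \cite{ei}. Let $X$ be the complete system of a bundle in $B(n,4n,2n)$. Its class $nq_+$ is fixed by $\Psi$ and lies on the boundary of $\Pi$. By Lemma \ref{lines}(iii), Proposition \ref{key} and \eqref{vert}, each $\Psi^lX$ is an even shift of a complete system $(F_l,V_l)$ with $F_l\in B(n,4n,2n)$. For $l\ge0$, \eqref{psi} shows inductively that the shift is zero and that there are exact sequences
\[
0\ra F_{l+1}\otimes K^{-1}\ra V_l\otimes\cO_C\ra F_l\ra0.
\]
The map $V_l\otimes H^0(K^m)\ra H^0(F_l\otimes K^m)$ is surjective, by a dimension count for $m=1$ and by the vanishing of $H^1(F_{l+1}\otimes K^{m-1})$ for $m\ge2$. We therefore have an infinite minimal free resolution of $\bigoplus_mH^0(F_0\otimes K^m)$ over the canonical ring. Its differentials are matrices of linear forms $A_l:V_{l+1}\ra V_l\otimes H^0(K)$.

Over the polynomial ring, write $A_lA_{l+1}=\sum_{a=1}^3Q_aT_{a,l}$ with $T_{a,l}:V_{l+2}\ra V_l$. The $Q_a$ have no linear syzygies, so $T_{a,l}A_{l+2}=A_lT_{a,l+1}$. If the $T_{a,0}$ were all zero, then all the $T_{a,l}$ would be zero. The $A_l$ would then define a complex over the polynomial ring, acyclic by Nakayama's lemma, contradicting Hilbert's syzygy theorem. On the other hand, each $T_{a,0}$ is the map on sections of a homomorphism $F_2\ra F_0$. By stability, the $T_{a,0}$ are multiples of a single isomorphism. Using this to identify $V_2$ with $V_0$, we get
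\[
A_0A_1=Q\cdot\mathrm{id},\qquad A_1A_0=Q\cdot\mathrm{id}
\]
for some quadric $Q$ containing $C$.

Thus $V_0\oplus V_1$ is a $\ZZ/2$-graded module over the Clifford algebra of $Q$. Let $V_0'\oplus V_1'$ be a simple graded submodule. Since $Q$ is a form in $5$ variables, $\dim V_0'=\dim V_1'\le4$. Clifford multiplication is exact at smooth points of $Q$, so we obtain non-zero subsheaves $F_0'\subset F_0$ and $F_1'\subset F_1$, an exact sequence
\[
0\ra F_1'\otimes K^{-1}\ra V_0'\otimes\cO_C\ra F_0'\ra0,
\]
and a second one with the indices exchanged. Hence $\deg F_0'+\deg F_1'=8\rk F_0'=8\rk F_1'$. By stability $\rk F_0'=n$, and so $2n=\dim V_0'\le4$.
\end{proof}

For general $C$ the following is known (see \cite[Section 3]{ln5}). The argument here adapts \cite[Lemma 3.5]{ln4}.

\begin{prop}
If $g=5$, then $B(n,4n,2n-1)\neq\emptyset$ for all $n\ge1$.
\end{prop}

\begin{proof}
We may suppose that $n\ge2$. Choose pairwise non-isomorphic $L_1,\dots,L_n\in B(1,4,2)$, and put $M=\bigoplus L_a$. The $L_a$ are base point free and $C$ has no $g^2_5$. So an isomorphism $L_a(p)\simeq L_b(q)$ implies $a=b$, and a line bundle of degree $\ge3$ maps non-trivially to at most one $L_a$.

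We claim that a subsheaf $N\subset M$ of rank $m$ and degree $\ge4m-1$ has at most $m$ non-zero projections to the $L_a$. Indeed, a non-zero projection has image of degree $\ge3$ and kernel of degree $\ge4(m-1)-1$, and the claim follows by induction.

Let $E'$ be the kernel of a map $M\ra\CC_p$ which is non-zero on each $L_a$. Let $E\supset E'$ be the elementary transformation at a point $q\ne p$ in a direction of $M_q$ with all coordinates non-zero. Then $\deg E=4n$ and $h^0(E)\ge2n-1$. Suppose that $E$ has a subbundle $F$ of rank $m<n$ and degree $\ge4m$, and put $N=F\cap E'$. If $N=F$, then $N$ is a sum of some of the $L_a$, which cannot lie in $E'$. Otherwise $\deg N\ge4m-1$ and $N_q$ contains the chosen direction, contradicting the claim. So $E$ is stable.
\end{proof}

\begin{ex}
For $g=5$ and small rank, the largest $k$ with $B(n,d,k)\ne\emptyset$ is as follows.
\[
\begin{array}{c|c|c}
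n&d&k\\\hline
2&5,\dots,8&2,3,3,4\\
3&7,\dots,12&4,4,4,5,5,5\\
4&9,\dots,16&5,5,5,6,6,7,7,7
\end{array}
\]
In this range, $B(n,d,k)\ne\emptyset$ if and only if $\beta(n,d,k)\ge0$, except that $B(3,12,6)$ and $B(4,16,8)$ are empty. In every rank, a locus on such a curve with negative Brill-Noether number is empty.
\end{ex}

\begin{proof}[Proof of Theorem \ref{biell}]
A bielliptic curve of genus $\ge5$ has Clifford index $2$. By Theorem \ref{main} and Proposition \ref{ballico}, only the case $2k=d$ with $\mu_\infty<\mu=d/n\le g-1$ remains. Let $\pi:C\ra\Gamma$ be the double cover, with involution $\tau$, and write $\pi_*\cO_C=\cO_\Gamma\oplus\Lambda^{-1}$. Then $\deg\Lambda=g-1$ and $\pi^*\Lambda=K$.

If $\gcd(n,k)=1$, there is a stable bundle $N$ on $\Gamma$ of rank $n$ and degree $k$. The bundle $\pi^*N$ is polystable, and it is simple because $h^0(\End N\otimes\Lambda^{-1})=0$. So $\pi^*N\in B(n,2k,k)$.

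Conversely, let $E\in B(n,2k,k)$. Let $N_+\subset N\subset\pi_*E$ be the parts of the Harder-Narasimhan filtration of slope $>0$ and $\ge0$, with ranks $r_+\le r$. Put $y=k-\deg N=k-\deg N_+$. Since $\Gamma$ is elliptic, $h^0(E)\le\deg N+r-r_+$. The exact sequence
\[
0\ra\tau^*E\otimes K^{-1}\ra\pi^*\pi_*E\ra E\ra0
\]
bounds the degrees of $\pi^*N_+$ and $\pi^*N$, and gives
\[
y\ge0,\qquad(n-r_+)\mu\le2y,\qquad(r-n)(2g-2-\mu)\le2y.
\]
Hence
\[
0\le h^0(E)-k\le y\Big(\frac2\mu+\frac2{2g-2-\mu}-1\Big).
\]
The bracket is negative for $\mu_\infty<\mu<2g-2-\mu_\infty$. So $y=0$ and $r=n$. Then $\pi^*N$ has the same rank and degree as $E$, and the exact sequence shows that $\pi^*N\ra E$ is an isomorphism. Thus $N$ is stable of rank $n$ and degree $k$, and $\gcd(n,k)=1$.
\end{proof}

\section{BN-map for genus 5}\label{map}

The figure shows $\lambda=k/n$ against $\mu=d/n$, for $g=5$ and $\Cliff(C)=2$.

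\begin{center}
\begin{tikzpicture}[x=4.4cm,y=7.5cm]
\fill[gray!30] (1.6,1)--(1.6,1.12)--(2,1.2)--(2,1)--cycle;
\draw[thick] (1.6,1.12)--(2,1.2);
\fill[gray!30] (3.87,1)--(3.87,1.935)--(4,2)--(4,1)--cycle;
\draw[thick] (3.87,1.935)--(4,2);
\foreach \n in {2,...,30}{
 \pgfmathsetmacro{\muL}{4*(\n-1)/\n}
 \pgfmathsetmacro{\muR}{4*\n/(\n+1)}
 \pgfmathsetmacro{\den}{2*\n*\n+2*\n+1}
 \pgfmathsetmacro{\lamL}{4*\n*\n/\den}
 \pgfmathsetmacro{\lamR}{(\n*\n*\muR+4*\n)/\den}
 \fill[gray!30] (\muL,1)--(\muL,\lamL)--(\muR,\lamR)--(\muR,1)--cycle;
 \draw[thick] (\muL,\lamL)--(\muR,\lamR);
}
\foreach \n in {2,...,8}{
 \pgfmathsetmacro{\muL}{4*(\n-1)/\n}
 \pgfmathsetmacro{\lamE}{1+(\n-1)*(\n-1)/(\n*\n)}
 \draw[dotted] (\muL,1)--(\muL,\lamE);
 \fill (\muL,\lamE) circle (1.3pt);
}
\node[above left] at (2,1.25) {$E_2$};
\node[above left] at (2.667,1.444) {$E_3$};
\node[above left] at (3,1.5625) {$E_4$};
\node[above left] at (3.2,1.64) {$E_5$};
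\draw[->] (1.6,1)--(4.15,1) node[right] {$\mu$};
\draw[->] (1.6,1)--(1.6,2.08) node[above] {$\lambda$};
\draw[dashed] (1.6,2) node[left] {$2$}--(4,2)--(4,1) node[below] {$4$};
\node[left] at (1.6,1) {$1$};
\node[below] at (2,1) {$2$};
\node[below] at (2.667,1) {$8/3$};
\node[below] at (3,1) {$3$};
\end{tikzpicture}
\end{center}

The solid segments are the lines $w_i=0$ for $\mu_i<\mu\le\mu_{i+1}$. Every triple $(n,d,k)$ over the shaded region gives a non-empty locus, apart from the triples $m\bb_i$ with $m\ge2$ and $m(1,4,2)$ with $m\ge3$. The only stable bundles above this region are the $E_i$, of which the first few are marked. The $i$th segment is tangent to the BN-curve $\lambda(\lambda-\mu+g-1)=g-1$ at $\bb_i$.

The picture to the left of $\mu_\infty$ has the same form in every genus $g\ge5$. By \eqref{spike}, the segments ending and starting at $\mu_i$ lie below the point $\ee_i$ by
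\[
\frac1{a_i(a_{i-1}+a_i)}\qquad\text{and}\qquad\frac1{a_i(a_i+a_{i+1})}
\]
respectively. So, on every curve of Clifford index at least $2$, the optimal upper bound asked for by Mercat has infinitely many discontinuities, and it does not depend on the curve for $\mu<\mu_\infty$.

\end{document}
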